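\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf One Nonlocal Bit Cannot Beat The Finite-Ensemble Bound,\\ But One Trit Can}\\
\vspace{0.5cm}
{\bf Abstract}
\end{center}
We determine how closely the singlet correlation can be reproduced by a nonlocal stochastic model with $n$ hidden states of arbitrary weights, in which the influence passing between the detectors takes $k$ values. For $k=2$ the least worst-case error is at least $1/n$ and is of that order. For every $k\ge3$ it is $\exp[-\Theta(nk)]$. A discrete hidden variable of finite entropy gives the exact correlation when $k=3$, whereas no discrete hidden variable does so when $k=2$.

\newpage
The usual forms of Bell's theorem [1,2] concern models in which each result is independent of the distant setting. Razmi and Golshani [3] noticed that a discrepancy remains without this condition if the model is an ensemble of $n$ equally weighted pairs with definite results. The correlation then moves in steps of $2/n$, so at some angles it misses the quantum value by $1/n$. This argument rests on the probabilities being rational, and it fails once the detectors may respond at random. Here we allow arbitrary weights and arbitrary chance, and we limit only the number of values of the nonlocal influence. We find the best accuracy of such models, up to a constant factor for a two-valued influence and up to a constant in the exponent for all larger ones.

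Let two spin-$\frac12$ particles in the singlet state reach detectors $A$ and $B$. The settings are unit vectors $a,b$ at an angle $\theta$, and the results are $r_A,r_B=\pm1$. Put $K(a,b)=-\langle r_Ar_B\rangle$, so that the quantum value is $a\cdot b$. To save signs, we reverse the output of $B$ from now on.

In the models considered,$^{\dag}$ the pair carries a hidden state $i\in\{1,\dots,n\}$ with probability $p_i$, independent of the settings. From $a$ and $i$, detector $A$ produces its result and a message $m\in\{1,\dots,k\}$. Detector $B$ produces its result from $b$, $i$ and $m$. Both may use private random numbers. The possible correlations are exactly
\begin{equation}\label{model}
K(a,b)=\sum_{i=1}^n p_i\sum_{m=1}^k x_{im}(a)\,y_{im}(b),\qquad \sum_m|x_{im}|\le1,\quad |y_{im}|\le1 .
\end{equation}
Here $x_{im}$ is the probability of $(m,+1)$ minus that of $(m,-1)$, and $y_{im}$ is the mean output of $B$. No regularity of these functions is assumed. Some bound on $k$ is necessary, because one hidden state suffices if $A$ may send both $a$ and $r_A$. Define
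\begin{equation}
E(n,k)=\inf_{\rm models}\ \sup_{a,b}\,|K(a,b)-a\cdot b| .
\end{equation}
A shared fair coin that reverses both results makes the marginals uniform and only doubles $n$. The rates below therefore hold for the full joint distribution too.

Toner and Bacon [4] reproduce the singlet exactly with $k=2$ and a continuous hidden variable. Massar, Bacon, Cerf and Cleve [5] proved that no model with finite $n$ and $k$ is exact. Bowles, Hirsch, Quintino and Brunner [6] gave finite models for noisy singlets, in which $nk$ grows at least like the inverse of the error. More recently, de Gois, Santos and Vieira [7] showed that for four-level systems no finite $k$ suffices, whatever the hidden variable. Castellano, Sekatski and Brunner [8] gave exact models with a discrete hidden variable, using messages of unbounded length. None of these results gives the size of $E(n,k)$. We shall prove the following.

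\medskip
{\it There are absolute constants $C,c>0$ such that, for all $n\ge1$,
\begin{equation}\label{bit}
\frac1n\le E(n,2)\le\frac Cn ,
\end{equation}
\begin{equation}\label{trit}
2^{-14nk-12}\le E(n,k)\le Ce^{-cnk}\qquad(k\ge3).
\end{equation}
With $k=3$ there is an exact model whose hidden variable is countable and has finite Shannon entropy. With $k=2$ the hidden variable of an exact model has no atom.}
\medskip

We begin with the lower bound in (\ref{bit}). Let a model have error $\varepsilon$, and let the state $i$ use two messages. Given $\eta>0$, choose finitely many directions $w$ and a continuous partition of unity $f_w$ such that $f_w(b)=0$ unless $|w-b|\le\eta$. The map
$$b\mapsto\sum_w f_w(b)\,\big(y_{i1}(w),y_{i2}(w)\big)$$
from the sphere to the plane is continuous. By the Borsuk--Ulam theorem [9] it takes the same value at some pair $b_0,-b_0$. Hence the state $i$ contributes nothing to
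$$\sum_w\,[f_w(b_0)-f_w(-b_0)]\,K(b_0,w),$$
and the other states contribute at most $2(1-p_i)$. On the other hand, this sum is at least $2-\eta^2-2\varepsilon$. Letting $\eta\to0$ gives
\begin{equation}\label{atom}
\varepsilon\ge p_i .
\end{equation}
Since some $p_i\ge1/n$, the bound follows. Nothing was assumed about the other states, which may be infinite in number and arbitrarily nonlocal. Thus (\ref{atom}) also proves the statement about atoms.

For the lower bound in (\ref{trit}), coplanar settings suffice. We combine the face counting of Ben-Tal and Nemirovski [10] with the factorization argument of Yannakakis [11] and the maximal-volume device of Rothvoss [12]. The quantity $1-K$ is twice the probability that the outputs differ. Summing over $i$, $m$ and $r_A$, we can write it as $u(a)\cdot v(b)$, where $u,v$ are bounded vectors with $M=2nk$ nonnegative components. If the error is $\varepsilon$, then
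$$|1-a\cdot b-u(a)\cdot v(b)|\le\varepsilon .$$
The vectors $(1,b,v(b))$ span a space of dimension $d\le M+3$. Choose among them a basis, belonging to $b_1,\dots,b_d$, whose volume is at least half the supremum. By Cramer's rule, each of the vectors is a combination of this basis with coefficients of modulus at most $2$.

Let $\Pi$ consist of the points $x\in\mathbb R^2$ for which some $u\in\mathbb R^M$, $u\ge0$, satisfies $|1-x\cdot b_l-u\cdot v(b_l)|\le\varepsilon$ for all $l$. This convex set contains the unit circle. For $x\in\Pi$ and every $b$, the expansion in the basis gives $1-x\cdot b\ge-2d\varepsilon$, so $|x|\le1+2d\varepsilon$. Also, $\Pi$ is the projection of a polyhedron defined by $M+2d$ inequalities. Distinct sides of $\Pi$ come from distinct faces, so $\Pi$ has $L\le2^{M+2d}$ sides. A polygon with $L$ sides around the unit disk reaches the radius $1/\cos(\pi/L)\ge1+\pi^2/(2L^2)$. Therefore
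$$\varepsilon\ge\frac{\pi^2}{4(M+3)}\,4^{-3M-6}\ge2^{-7M-12},$$
as claimed. The same proof covers two-way exchanges with at most $k$ possible transcripts.

\medskip
We now prepare three tools for the upper bounds. The letters $C,c$ denote positive constants that may change from line to line.

The first tool is a family of correlations. For a bounded function $g$ on $[0,1]$ let
$$K_g(a,b)=\int g(|a\cdot\lambda|)\sgn(a\cdot\lambda)\sgn(b\cdot\lambda)\,d\lambda ,$$
where $d\lambda$ is normalized area. The variable $t=|a\cdot\lambda|$ is uniform on $[0,1]$. For $\theta\le\pi/2$ and given $t$, the two signs differ with probability $\pi^{-1}\arccos(t\cot\theta/\sqrt{1-t^2})$ if $t<\sin\theta$, and with probability zero otherwise. Differentiating, and using $K_g(\pi-\theta)=-K_g(\theta)$, we get
\begin{equation}\label{abel}
K_g(0)=\int_0^1g,\qquad K_g(\pi/2)=0,\qquad -K_g'(\theta)=\frac2\pi\int_0^{\pi/2}g(\sin\theta\sin\alpha)\sin\alpha\,d\alpha .
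\end{equation}
The choice $g=2t$ gives $a\cdot b$. This is the model of Kochen and Specker [13]. As in [4,14,15], our messages will mostly select one of a few shared vectors.

The second tool is a family of one-bit strategies. A frame $R\in SO(3)$ defines a polar axis and azimuths $\varphi_a,\varphi_b$, taken to be $0$ at the poles. Let $\lambda_1,\lambda_2$ be the equatorial unit vectors at azimuths $0$ and $90^\circ$. Call a smooth function $q\ge0$ of period $\pi$ a {\it rule} if it vanishes near $\pi/2$ and
\begin{equation}\label{rule}
q(\omega)+q(\omega+\pi/2)=1 .
\end{equation}
In the strategy with rule $q$, detector $A$ sends $m=1$ with probability $q(-\varphi_a)$ and $m=2$ with probability $q(\pi/2-\varphi_a)$. It outputs $\sgn(a\cdot\lambda_m)$. Detector $B$ displaces the azimuth of $\lambda_m$ by a random angle with a smooth density supported in $(-1^\circ,1^\circ)$. It outputs the sign of the scalar product of $b$ with the displaced vector. The responses are smooth functions of $\varphi_a$ and $\varphi_b$.

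The third tool adds a prescribed product of two functions to $K$, with no other change. Fix an even rule $q_\circ$ equal to $1$ for $|\omega|\le40^\circ$, and let $x,y$ be its responses. Fix a smooth function $0\le\psi\le1$ of period $\pi$, equal to $1$ on $[12^\circ,18^\circ]$ and supported in $[10^\circ,20^\circ]$ modulo $\pi$. Define $x'$ by letting $A$ replace message 1 by message 2 with probability $\psi(\varphi_a)$. Define $y'$ by moving the vector $\lambda_2$ used by $B$ to azimuth $120^\circ$.

For functions $u,v$ on the sphere with values in $[0,1]$, let $S(u,v)$ be the correlation of the strategy with responses $x+u(x'-x)$ and $y+v(y'-y)$. It is affine in $u$ and in $v$, whence
\begin{align}\label{three}
\tfrac13[S(u,v)&+S(1-u,0)+S(0,1-v)]\nonumber\\
&=\tfrac13[S(0,0)+S(1,0)+S(0,1)]+\tfrac13u(a)v(b)\Delta(a,b),
\end{align}
where $\Delta=(x_2'-x_2)(a)\,(y_2'-y_2)(b)$. We call the first mixture on the right the {\it carrier}. In each of its three strategies, the undisplaced vector used by $B$, multiplied by the output of $A$, has azimuth within $80^\circ$ of $\varphi_a$. Let $W_R$ be the open lune $12^\circ<\varphi<18^\circ$. For $s=\pm1$ we have
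\begin{equation}\label{delta}
\Delta(a,b)=2s\qquad\text{on }W_R\times(-sW_R).
\end{equation}

A {\it term of weight} $c$ is a function $cs\,u(a)v(b)$ with $s=\pm1$ and $0\le u,v\le1$. We call it {\it $\delta$-admissible} if it vanishes whenever $|a-sb|<\delta$. Thus a positive term must avoid parallel settings, and a negative term must avoid antiparallel ones.

Any two points that are not antipodal lie on one open meridian of some frame. So the open sets $W_R\times(-sW_R)$ cover the compact set $|a-sb|\ge\delta$. Choose a finite partition of the sphere so fine that every product $P\times P'$ of pieces meeting this compact set has its closure in one of these open sets. Call such a triple $(P,P',s)$ a {\it type}, and let $T_\delta$ be the number of types. Every $\delta$-admissible term splits into terms of the same weight, at most one for each type.

By (\ref{three}) and (\ref{delta}), a carrier with a suitable frame and probability $3c/2$ can be modified so as to add one such term of weight $c$, using three hidden states. This proves the following.

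\medskip
{\it Suppose a model contains, for each type, a suitable carrier with probability $\gamma/T_\delta$. Then any $\delta$-admissible terms of total weight at most $2\gamma/(3T_\delta)$ can be added to $K$, at the cost of at most $3T_\delta$ further hidden states per term.}
\medskip

We turn to the construction with three messages. We shall build a finite model that is slightly too strongly correlated near $a=\pm b$, and then remove the excess by a geometrically convergent series of admissible terms. There are two parameters, a number $\delta\le1/10$ and a much smaller scale $\tau$. Constants are independent of both unless the dependence is indicated.

First we adapt the carriers. For each type, take two small polar caps disjoint from $P$. Inside them $A$ always sends $m=3$ and outputs $\sgn(a\cdot\lambda_3)$, where $\lambda_3$ is the pole. Let the displacement of each vector of $B$ now be uniform in a small cap. If that cap is small enough, (\ref{delta}) still holds near the closure of $P\times P'$. Moreover, the displaced vector, multiplied by the output of $A$, now has a scalar product with $a$ that is bounded below by a positive number.

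The average of the carriers over the types belonging to $\delta$ therefore has correlation $\int_H\mu_a^\delta(\lambda)\sgn(b\cdot\lambda)\,d\lambda$. Here $H$ is the hemisphere $t=a\cdot\lambda>0$ with normalized area. The probability density $\mu_a^\delta$ is bounded uniformly in $a$ and vanishes for $t<c_\delta$, where $c_\delta>0$. Fix $0<\gamma_\delta\le1/2000$ such that
\begin{equation}\label{small}
\gamma_\delta\,\mu_a^\delta\le t/4 .
\end{equation}
We shall use two families of carriers: those just described, and the corresponding ones for the value $1$ in place of $\delta$. Their probabilities are $\gamma_\delta$ and $\gamma_1$.

Next we make the setting of $B$ discrete, by a local version of the polyhedral rounding in [6]. Take a maximal $\tau$-separated set of centres $c_Q$, with Voronoi cells $Q$. Then $|b-c_Q|\le\tau$ on $Q$, and a ball of radius $d\ge\tau$ contains $O(d^2/\tau^2)$ centres. Attach five unit vectors $w$ to $Q$: the centre, and the four points at distance $4\tau$ from it along two perpendicular great circles. Put $\rho=1-4\tau^2$. For $b\in Q$ there are probabilities $f_w(b)$ on these five points with
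\begin{equation}\label{round}
\sum_wf_w(b)\,w=\rho\,b .
\end{equation}
Indeed, the component along $c_Q$ requires the four outer points to have total probability $(1-\rho\,b\cdot c_Q)/(8\tau^2)$, which lies in $[1/2,9/16]$. The tangential components require only that this total be at least $\sqrt2/4+o(1)$.

In all strategies of this construction, $B$ replaces $b$ by $w$ with probability $f_w(b)$ before taking scalar products. The probability $v(b)$ in (\ref{three}) is still computed from $b$. For small $\tau$, (\ref{delta}) remains true on $P\times P'$.

The main part of the model comes from the following fact.

\medskip
{\it There is an absolute constant $t_0>0$ with this property. For each $a$, let $\mu_a$ be a probability density on $H$ such that
\begin{equation}\label{dens}
\mu_a\le2t+\tfrac1{200}\ \text{ everywhere},\qquad \mu_a\ge t\ \text{ for }t\ge t_0 .
\end{equation}
Then $\sum_wf_w(b)\int_H\mu_a(\lambda)\sgn(w\cdot\lambda)\,d\lambda$ is the correlation of a model with three messages and finitely many hidden states.}
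\medskip

To prove it, draw three independent uniform unit vectors and condition on the event $\Omega$ that their determinant has modulus at least $d_0$. Choose $d_0>0$ so that $\Omega$ fails with probability $10^{-3}$. By rotation invariance, it fails with the same probability given any one of the vectors. By compactness there is $t_0>0$ such that, on $\Omega$, every $a$ has $|a\cdot\lambda_m|\ge t_0$ for some $m$.

The response of $B$ to a vector $\lambda$ depends only on its pattern $(\sgn w\cdot\lambda)_w$, and there are finitely many patterns. Take the three patterns as the hidden state. Detector $A$ privately draws the three vectors given their patterns, chooses $m$, and outputs $\sgn(a\cdot\lambda_m)$. Put $\hat\lambda_m=\sgn(a\cdot\lambda_m)\lambda_m\in H$. We need the pattern of the chosen $\hat\lambda_m$ to have the law induced by $\mu_a$. By the weighted form of Hall's marriage theorem [16], such a choice exists if
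\begin{equation}\label{hall}
\Pr\{\hat\lambda_1,\hat\lambda_2,\hat\lambda_3\in S\mid\Omega\}\le\int_S\mu_a
\end{equation}
for every union $S$ of pattern classes in $H$. Let $\ell$ be the area of $S$.

If $\ell\ge1/10$, the conditional probability that some $\hat\lambda_m$ lies outside $S$ is at least $1-\ell^3-0.003(1-\ell)$. The $\mu_a$-mass outside $S$ is at most $1-\ell^2+0.005(1-\ell)$. The former is at least the latter because $\ell^2\ge0.008$.

If $\ell<1/10$, let $\ell'$ be the area of $S\cap\{t\ge t_0\}$, so that $\ell\le t_0+\ell'$. The left side of (\ref{hall}) is at most $3\ell'\ell^2/0.999$. The right side is at least $\ell'(t_0+\ell'/2)\ge\ell'\ell/2$. Thus (\ref{hall}) holds in both cases.

We now choose a density close to $2t$ whose correlation equals $1$ at small angles and $\cos\theta/\rho$ at slightly larger ones. Let $F$ be the $C^1$ function that vanishes for $z\le1$ and has
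$$F'(z)=\tfrac32(z-1)\ \text{ on }[1,2],\qquad F'(z)=\tfrac32-\tfrac1{10}(z-2)\ \text{ on }[2,7],$$
with $F'=1$ for $z\ge7$. Then $F(z)=z$ for $z\ge7$, and $0\le F(z)\le z$ for $z\ge0$. For $0\le\theta\le\pi/2$ put
$$z=\frac{1-\cos\theta-4\tau^2}{64\tau^2},\qquad K^*(\theta)=1-\frac{64\tau^2}{\rho}F(z).$$
For $z\ge7$ this equals $\cos\theta/\rho$. With $X=\sin^2\theta$, define
$$\Phi(X)=-\sin\theta\,\frac{dK^*}{d\theta}=\frac{XF'(z)}\rho .$$
For almost every $X$,
$$\rho\,\Phi'(X)=F'(z)+\frac{1+\cos\theta}{2\cos\theta}\Big(z+\frac1{16}\Big)F''(z).$$
For small $\tau$ this is bounded and nonnegative, since on $[2,7]$ we have $F'\ge1$ and $F''=-1/10$. It equals $1$ for $X\ge C\tau^2$. Hence
$$g(t)=\int_0^{t^2}\frac{\Phi'(X)}{\sqrt{t^2-X}}\,dX$$
satisfies $g\ge0$ and $|g-2t|\le C\tau$. Insert $g$ in (\ref{abel}) and use
$$\int_{X_1}^{X_2}\frac{dX}{\sqrt{(X_2-X)(X-X_1)}}=\pi .$$
This gives $-\sin\theta\,K_g'(\theta)=\Phi(\sin^2\theta)$. Both $K_g$ and $K^*$ vanish at $\pi/2$, so they agree on $[0,\pi/2]$. In particular $\int g=1$.

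By (\ref{small}), for small $\tau$ the function
$$\mu_a=\frac{g-\gamma_1\mu^1_a-\gamma_\delta\mu^\delta_a}{1-\gamma_1-\gamma_\delta}$$
is a probability density satisfying (\ref{dens}). Mix its model, with probability $1-\gamma_1-\gamma_\delta$, with the two families of carriers. We obtain a finite model with correlation $\sum_wf_w(b)K_g(a,w)$.

Define $e(a,w)=64\tau^2[z-F(z)]/\rho$, with $z$ computed from $\cos\theta=a\cdot w$. Then $K_g(a,w)=a\cdot w/\rho+e(a,w)-e(-a,w)$. By (\ref{round}), the correlation of the finite model is exactly
\begin{equation}\label{excess}
a\cdot b+N(a,b)-N(-a,b),\qquad N(a,b)=\sum_wf_w(b)\,e(a,w).
\end{equation}

It remains to remove the excess in (\ref{excess}). Let $b\in Q$. There are three cases.
\begin{itemize}
\item If $|a-c_Q|\ge35\tau$, all five $w$ have $z\ge7$, and $N=0$.
\item If $7\tau<|a-c_Q|<35\tau$, all five have $z\ge0$. Then $N$ is a sum of five nonnegative products, each of size $O(\tau^2)$.
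\item If $|a-c_Q|\le7\tau$, all five have $z\le1$. Then $e=1-a\cdot w/\rho$, and $N=1-a\cdot b=\frac12|a-b|^2$.
\end{itemize}
In the last case we use repeated folding, the idea behind the approximation of the disk in [10]. For $\alpha,\beta\in[-d,d]$, with positive and negative parts $\alpha_\pm,\beta_\pm\ge0$,
$$(\alpha-\beta)^2=4(\alpha_+\beta_-+\alpha_-\beta_+)+\big[(|\alpha|-d/2)-(|\beta|-d/2)\big]^2 .$$
The two new variables lie in $[-d/2,d/2]$, so the identity can be iterated. Apply it to the three coordinates of $a-c_Q$ and $b-c_Q$. Each step gives six nonnegative products, and we arrive at
\begin{equation}\label{series}
N(a,b)=C\tau^2\sum_{j\ge0}4^{-j}\sum_{l=1}^{11}\ \sum_Qu_{Qjl}(a)\,v_{Qjl}(b).
\end{equation}
All these functions take values in $[0,1]$. The function $v_{Qjl}$ is supported in $Q$, and $u_{Qjl}$ is supported within $35\tau$ of $c_Q$.

There are about $\tau^{-2}$ cells, so the total weight in (\ref{series}) is not small. We reduce it by treating distant cells together. Fix $j,l$, drop these indices, and assume $\tau\le\delta/40$. Colour the cells greedily with $O(\delta^2/\tau^2)$ colours so that centres of the same colour are at least $4\delta$ apart. For a colour $\Gamma$ put $u_\Gamma=\sum_{Q\in\Gamma}u_Q$ and $v_\Gamma=\sum_{Q\in\Gamma}v_Q$. These still take values in $[0,1]$. Let $\Xi=\sum_\Gamma u_\Gamma(a)v_\Gamma(b)$. A product $u_Qv_Q$ vanishes for $|a-b|>\delta$. A product $u_Qv_{Q'}$ from distinct cells of one colour vanishes for $|a-b|\le3\delta$.

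Fix a finite partition of the sphere with diameters at most $1/10$, and a finite refinement with diameters at most $\delta$. Let $D_1$ be the union of the products of coarse pieces at distance at most $1/10$. Let $D_\delta\subset D_1$ be the union of the products of fine pieces at distance at most $\delta$. Then
\begin{equation}\label{split}
-\sum_Qu_Qv_Q=-\Xi\,1_{D_\delta}=-\Xi\,1_{D_1}+\Xi\,1_{D_1\setminus D_\delta}.
\end{equation}
On $D_1$ we have $|a+b|\ge1$. So the first part on the right is a sum of $1$-admissible terms of total weight $O(\delta^2/\tau^2)$.

For the second part, write $\Xi$ as the average of
$$\Big(\sum_\Gamma\sigma_\Gamma u_\Gamma(a)\Big)\Big(\sum_\Gamma\sigma_\Gamma v_\Gamma(b)\Big)$$
over independent signs $\sigma_\Gamma$. Both factors are bounded by an absolute constant, because the supports of the $u_Q$, and those of the $v_Q$, have bounded overlap. Split each factor into its positive and negative parts. On $D_1\setminus D_\delta$ both $|a-b|$ and $|a+b|$ are at least $\delta$, so terms of either sign are $\delta$-admissible there. Hence the second part is a finite sum of $\delta$-admissible terms of total weight at most $C(\delta)$, independently of $\tau$.

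Now insert (\ref{split}) in (\ref{series}). The map $Z(a,b)\mapsto-Z(-a,b)$ preserves admissibility. Consequently $-N(a,b)+N(-a,b)$ is a sum of $1$-admissible terms of total weight at most $C\delta^2$ and $\delta$-admissible terms of total weight at most $C(\delta)\tau^2$. Choose first $\delta$ and then $\tau$ so small that
$$C\delta^2\le\frac{2\gamma_1}{3T_1},\qquad C(\delta)\tau^2\le\frac{2\gamma_\delta}{3T_\delta}.$$
The carriers can then add all these terms, and the correlation (\ref{excess}) becomes exactly $a\cdot b$.

With $\delta$ and $\tau$ fixed, each level $j$ uses a bounded number of hidden states, of total probability $O(4^{-j})$. The hidden variable is therefore countable and has finite entropy. If we add only the levels $j<J$, we use $O(J)$ states and make an error $O(4^{-J})$. Thus $E(n,3)\le Ce^{-cn}$.

For larger $k$, divide $n\lfloor k/3\rfloor$ states into $n$ groups of size $\lfloor k/3\rfloor$, and share only the group. Detector $A$ draws the member privately and appends it to the message. Hence $E(n,k)\le E(n\lfloor k/3\rfloor,3)$, which completes the proof of (\ref{trit}).

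\medskip
We finally prove the upper bound in (\ref{bit}), returning to the original one-bit carriers with no rounding. We shall construct a smooth model with a uniformly random frame, replace the frame by $O(\tau^{-2})$ values, and correct the correlation with $O(\tau^{-2})$ terms. The error will be $O(\tau^2)$.

Suppose the frame is uniform. Let $\omega$ be the azimuth, measured from $a$, of the displaced vector multiplied by the output of $A$. Suppose $\omega$ has density $(2/\pi)q(\omega)$ on $(-\pi/2,\pi/2)$. The scalar product of that vector with $a$ is $t=\sin\vartheta\cos\omega$, where the polar angle $\vartheta$ of $a$ is independent of $\omega$ and $\cos\vartheta$ is uniform. Changing variables, we find that the correlation is $K_g$ with
\begin{equation}\label{planar}
g(t)=\frac{2t}\pi\int_{-\pi/2}^{\pi/2}\frac{q(\omega)}{\cos^2\omega}\,d\alpha,\qquad\sin\omega=\sqrt{1-t^2}\,\sin\alpha .
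\end{equation}
For the strategy with a given rule, $q$ is that rule convolved with the density of the displacement, provided the latter is narrow enough. For the carrier, $q$ is the convolution $q_{\rm car}$ of the density of the displacement with
$$\tfrac56q_\circ(\omega)+\tfrac16q_\circ(\omega-30^\circ)+\tfrac16[\psi(90^\circ-\omega)-\psi(-\omega)] .$$
So $q_{\rm car}$ is again a rule. Fix $0<\gamma\le1/2$ with $\gamma q_{\rm car}\le\frac12\cos^2\omega$. For $0<\eta\le1/2$ put
$$q_*=\cos^2\omega\,(1+\eta\sin^2\omega\cos2\omega),\qquad q_0=\frac{q_*-\gamma q_{\rm car}}{1-\gamma}.$$
Both satisfy (\ref{rule}), and $0\le q_0\le3\cos^2\omega$. Formula (\ref{planar}) applied to $q_*$ gives
$$g_*(t)=2t+\tfrac12\eta\,t\,(1-t^2)(3t^2-1).$$

Let $0\le\chi\le1$ be smooth, of period $\pi$, equal to $1$ near $\pi/2$, and supported within $\zeta$ of $\pi/2$ modulo $\pi$. Then
$$q_1(\omega)=q_0(\omega)[1-\chi(\omega)]+(q_0\chi)(\omega+\pi/2)$$
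is a rule. The ratio $|q_1-q_0|/\cos^2\omega$ is at most $3$ within $\zeta$ of $\pm\pi/2$ and is $O(\zeta^2)$ elsewhere. Mix the carrier, with probability $\gamma$, with the strategy for $q_1$, giving the latter a sufficiently narrow displacement. Since $|\omega|\le|\alpha|$ in (\ref{planar}), the resulting $g$ obeys $|g-g_*|\le C\zeta t$.

Take $\zeta$ to be a small multiple of $\eta$. The mixture then has correlation $a\cdot b+K_h$, where $h=g-2t$ satisfies
\begin{equation}\label{h}
\int_0^1h=0,\qquad|h(t)|\le\eta t,\qquad h\le0\ \text{ on }[0,\tfrac12].
\end{equation}
Moreover $h$ is Lipschitz. Indeed, only the even part of $q/\cos^2\omega$ enters (\ref{planar}). It is smooth and vanishes near $\pi/2$, so it is a Lipschitz function of $\sin^2\omega$. From here on, constants in error terms and in numbers of states may depend on $\eta$.

To discretize the frame we use Tchakaloff's theorem in the form proved in [17]. Given a probability measure and a $D$-dimensional space of bounded measurable functions containing the constants, some probability measure with at most $D$ atoms gives the same integrals on that space. We deduce the following.

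\medskip
{\it For $\tau=2^{-J}$ there is a probability measure $\nu$ on $SO(3)$ with $O(\tau^{-2})$ atoms such that, for each fixed smooth periodic function $Y$, the $\nu$-average and the uniform average of $Y(\varphi_a,\varphi_b)$ differ by $O(\tau^2)$, uniformly in $a,b$. As $\tau\to0$, $\nu$ tends weakly to the uniform measure.}
\medskip

Parametrize the pole by six unit squares, projected radially from the faces of a cube, and choose a smooth field of frames over each square. A third coordinate in $[0,1)$ describes rotation about the pole. For $0\le j\le J$, a box of level $j$ is a dyadic square of side $2^j\tau$ times a dyadic interval of length $2^{-j}$. There are $O(\tau^{-2}2^{-j})$ boxes of level $j$, and hence $O(\tau^{-2})$ in all. Choose $\nu$ to integrate exactly every polynomial of degree at most $4$ on every box. Weak convergence follows from the boxes of level $\lfloor J/2\rfloor$, whose diameters tend to zero.

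Fix $a,b$. Call a square of level $j\ge1$ good if all its poles are at distance at least $4^j\tau$ from $\pm a,\pm b$. Call all squares of level $0$ good. Subsquares of good squares are good, and for $J\ge2$ no square of level $J$ is good. The maximal good squares thus partition the six faces. Those of level $j$ have a parent that is not good, so their total area is $O(16^j\tau^2)$.

When the pole is at distance $d$ from $\pm a$, the derivatives of order $l$ of $\varphi_a$ with respect to the pole are $O(d^{-l})$. The same holds for $b$. On a box over a good square of level $j\ge1$, Taylor's formula therefore approximates $Y$ by a polynomial of degree $4$ to within $O(2^{-5j})$. At level $0$ we use only that $Y$ is bounded. The two averages differ by at most $C\sum_j16^j\tau^2\,2^{-5j}=O(\tau^2)$, as asserted.

With frames drawn from $\nu$, our mixture has $O(\tau^{-2})$ hidden states and correlation $a\cdot b+K_h+O(\tau^2)$. We must still subtract $K_h$. For the positive and negative parts $h_\pm$ of $h$, put
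$$G_\pm(a,b)=2\int_{a\cdot\lambda>0}h_\pm(a\cdot\lambda)\,1[b\cdot\lambda<0]\,d\lambda=\tfrac12\Big(\int_0^1h_\pm-K_{h_\pm}\Big),$$
with area normalized on the whole sphere. By (\ref{h}), $-K_h=2G_+-2G_-$. Also $G_+=0$ for $|a-b|\le1/2$, because the signs can then differ only for $t\le1/2$.

By (\ref{abel}), $dG_\pm/d\theta$ is Lipschitz and vanishes at $0$ and $\pi$. So $G_\pm$ has a Lipschitz gradient on the sphere. Smooth it in both variables with the normalized Jackson kernel, proportional to $[\sin(\theta/2\tau)/\sin(\theta/2)]^6$. This kernel is a nonnegative polynomial in $\cos\theta$ of degree $O(1/\tau)$, with second moment $O(\tau^2)$. The smoothing therefore changes $G_\pm$ by $O(\tau^2)$.

The smoothed function is $2\int u_\lambda(a)v_\lambda(b)\,d\lambda$ with $0\le u_\lambda\le\eta$ and $0\le v_\lambda\le1$. These factors are polynomials of degree $O(1/\tau)$ in $a\cdot\lambda$ and $b\cdot\lambda$ respectively. By Tchakaloff's theorem the integral is a sum of $O(\tau^{-2})$ nonnegative products of total weight at most $2\eta$.

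Partition the sphere into a fixed number of pieces of diameter at most $1/8$. Consider first a product of pieces on which $|a+b|\ge1$ throughout. There the terms approximating $-2G_-$ are $\frac14$-admissible. So are those approximating $2G_+$, unless the product contains a point with $|a-b|\le1/4$. In that case $G_+$ vanishes on the product and we omit its terms. On every other product we have $|a-b|\ge1$ throughout, and we use $K_h(a,b)=-K_h(-a,b)$. Thus $-K_h$ equals, up to $O(\tau^2)$, a sum of $O(\tau^{-2})$ terms that are $\frac14$-admissible. Their total weight is at most $C\eta$, with $C$ absolute.

Give each of the $T=T_{1/4}$ types an equal share of every carrier in the model. The frames suitable for a given type form a nonempty open set. For small $\tau$ this set has $\nu$-measure at least $\kappa$, where $\kappa>0$ is absolute. Fix $\eta$ so that $C\eta\le2\gamma\kappa/(3T)$.

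For each type, lay the probabilities of its suitable carriers along an interval. Lay along the same interval the probabilities required by its terms, which are $3/2$ times their weights. The common refinement has $O(\tau^{-2})$ pieces, and we apply (\ref{three}) to each. The resulting one-bit model has $O(\tau^{-2})$ hidden states and error $O(\tau^2)$. This proves (\ref{bit}).

\medskip
To illustrate the result, take $n=10^4$, the size of the ensemble discussed in [3]. Any one-bit model of this size misses the quantum correlation by at least $10^{-4}$ at some settings, however its weights and responses are chosen. This is a statement about probabilities, and does not depend on the rounding of counts in a finite run. In general, accuracy $\varepsilon$ takes $\log_2(1/\varepsilon)+O(1)$ shared bits when the influence has two values. It takes only $\log_2\log_2(1/\varepsilon)+O(1)$ shared bits when the influence has three values, or any larger fixed number. The constants in our upper bounds are poor, and we have not tried to optimize them.

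In conclusion, every finite model with a finite nonlocal influence departs from quantum theory, by an amount whose order is given by (\ref{bit}) and (\ref{trit}). For one bit the finite-ensemble discrepancy $1/n$ persists, for a topological reason that has nothing to do with rational numbers. A third value of the influence removes this obstruction and leaves an exponentially small discrepancy, which no bounded influence can improve beyond the constant in the exponent.

\newpage
\begin{center}
{\bf REFERENCES}
\end{center}
\begin{itemize}
\item[1] J. S. Bell, Physics {\bf 1}, 195 (1964).
\item[2] J. F. Clauser and M. A. Horne, Phys. Rev. D {\bf 10}, 526 (1974).
\item[3] H. Razmi and M. Golshani, arXiv:quant-ph/9812029 (1998).
\item[$\dag$] These are the communication models of [4--6]. For fixed $k$ they neither contain nor are contained in the models of [3], which permit unlimited dependence on both settings but only definite results and equal weights.
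\item[4] B. F. Toner and D. Bacon, Phys. Rev. Lett. {\bf 91}, 187904 (2003).
\item[5] S. Massar, D. Bacon, N. J. Cerf and R. Cleve, Phys. Rev. A {\bf 63}, 052305 (2001).
\item[6] J. Bowles, F. Hirsch, M. T. Quintino and N. Brunner, Phys. Rev. Lett. {\bf 114}, 120401 (2015).
\item[7] C. de Gois, T. S. R. Santos and C. Vieira, arXiv:2609.04182 (2026).
\item[8] R. Castellano, P. Sekatski and N. Brunner, arXiv:2610.19060 (2026).
\item[9] K. Borsuk, Fund. Math. {\bf 20}, 177 (1933).
\item[10] A. Ben-Tal and A. Nemirovski, Math. Oper. Res. {\bf 26}, 193 (2001).
\item[11] M. Yannakakis, J. Comput. Syst. Sci. {\bf 43}, 441 (1991).
\item[12] T. Rothvoss, Math. Program. {\bf 142}, 255 (2013).
\item[13] S. Kochen and E. P. Specker, J. Math. Mech. {\bf 17}, 59 (1967).
\item[14] J. Degorre, S. Laplante and J. Roland, Phys. Rev. A {\bf 72}, 062314 (2005).
\item[15] M. J. Renner and M. T. Quintino, Quantum {\bf 7}, 1149 (2023).
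\item[16] D. Gale, Pacific J. Math. {\bf 7}, 1073 (1957).
\item[17] C. Bayer and J. Teichmann, Proc. Amer. Math. Soc. {\bf 134}, 3035 (2006).
\end{itemize}
\end{document}
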